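# Layered Superconductors in a Parallel Magnetic Field: First Order Melting at Every Anisotropy in the ε Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anisotropic uniformly frustrated XY model, with flux $f=p/q$ parallel to the layers, is examined in $4-\epsilon$ dimensions. We prove that its one-loop renormalization group flow has no stable fixed point for any $q\ge3$. For $f=1/24,1/30,1/36,\dots$, and for all sufficiently small $f=1/q$, we prove that the flow of the soft-spin model runs away for every finite anisotropy. Within the ε expansion, melting is therefore a single first order transition with no tricritical point, as Olsson and Holme conjectured from simulations at one anisotropy. The transition becomes very weak at large anisotropy.

---

The order of the vortex lattice melting transition in a field parallel to the CuO planes has long been disputed [1]. The smooth onset of resistivity [2] and the theory of a vortex smectic [3] pointed to continuous melting, as did the first simulations of the frustrated XY model [4]. Olsson and Holme [5] then found a first order transition at $f=1/24$ and anisotropy $\eta^2=10$, and conjectured that this holds for every finite $\eta$. Ikeda has argued for the same conclusion [6]. Later simulations by Hu and Tachiki [7] instead indicate a change to continuous melting at $f\eta\approx1/(2\sqrt3)\approx0.29$.

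The renormalization group has not settled the matter. For a superconductor without layers, Brézin, Nelson, and Thiaville found that fluctuations make the transition first order, and a numerical search found no stable fixed point [8]. For the layered system, Balents and Radzihovsky [9] derived the one-loop equation and found an unstable fixed point of decoupled layers. They were unable to solve the flow, and proposed continuous freezing on other grounds.

In this Letter we determine the fate of that flow for the lattice model. We first exclude stable fixed points for all $q\ge3$. Since a special anisotropy could still lead to an unstable fixed point, we then treat the physical trajectory itself, for all $\eta$. The theorems are exact statements about the one-loop equation. Their physical consequences are controlled for small $\epsilon$, and we do not claim a proof in three dimensions.

***Definition of the model.*** With the field along $y$ and the layers labelled by $n$, the Hamiltonian is

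$$
{\cal H}=-J_{xy}\sum_{i,\;\mu=x,y}\cos(\theta_{i+\hat\mu}-\theta_i)-J_z\sum_i\cos(\theta_{i+\hat z}-\theta_i-2\pi f x_i),
$$

where $\eta^2=J_{xy}/J_z$ and $f=p/q$ is in lowest terms. In the soft-spin model, $e^{i\theta}$ is replaced by a complex field $\phi$ with a weak on-site interaction $|\phi|^4$. Extra dimensions are added along the field.

The reduction to a field theory is standard [10]. The quadratic form has $q$ degenerate minima, with modes $e^{2\pi ifx(n-m)}w(n-m)$, $m\in\mathbb Z_q$. Here $w$ is the positive, even, $q$-periodic ground state of Harper's equation. With $w(0)=1$ and $t=w(1)$,

$$
w(n+1)+w(n-1)=d_nw(n),\qquad d_n=2t+4\eta^2\sin^2(\pi fn).\tag{1}
$$

The mode amplitudes $\psi_m$ have identical gradient terms. Translations act on them as $\psi_m\to\psi_{m+1}$ and $\psi_m\to e^{2\pi ifm}\psi_m$. Together with reflections and phase rotations, they restrict the quartic term to

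$$
V(\psi)=\sum_{m,a,b\in\mathbb Z_q}g(a,b)\,\bar\psi_m\bar\psi_{m+a+b}\psi_{m+a}\psi_{m+b},
$$

with real $g(a,b)=g(b,a)=g(-a,b)$. For $\eta\ne1$ every such $g$ is allowed. Up to a positive factor, the on-site interaction gives

$$
g(a,b)=\sum_n w(n)\,w(n+a)\,w(n+b)\,w(n+a+b).\tag{2}
$$

Exchanging $x$ and $z$ replaces $\eta$ by $1/\eta$ and acts unitarily on $\psi$, so we take $\eta\ge1$.

The one-loop flow, which is the finite-$q$ form of the equation in Ref. [9], is

$$
\frac{dg}{dl}=\epsilon g-g\circ g,\tag{3}
$$

$$
(g\circ g)(a,b)=\sum_c\big[\,2g(a,c)g(a,b-c)+2g(c,b)g(a-c,b)+g(c,a+b-c)g(a-c,b-c)\,\big].\tag{4}
$$

We extend $\circ$ to a symmetric bilinear product. We write $(g,g')=\sum_{a,b}gg'$, $\|g\|^2=(g,g)$, and $\|g\|_1=\sum_{a,b}|g|$. The form $(g,g'\circ g'')$ is fully symmetric, so Eq. (3) is a gradient flow [11].

***Melting of the vortex lattice.*** We say that a trajectory *runs away* if $V(\psi)$ becomes negative for some $\psi$ at a finite $l$.

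**Theorem 1.** For every $q\ge3$, every real fixed point of Eq. (3) has a strictly relevant quartic perturbation.

**Theorem 2.** The trajectory starting from Eq. (2) runs away in each of these cases:

- (a) $f=1/q$ and $\eta$ is arbitrary, where $q\ge24$ is a multiple of 6, or $q$ is any integer above an absolute constant;
- (b) $f=1/q$ with any $q\ge24$, and $f\eta\ge0.27$;
- (c) $f=p/q$ with any $q\ge5$, and $\eta$ is sufficiently large.

Theorem 1 uses only symmetry, so it does not depend on softening the spins. Case (a) includes the flux simulated in Ref. [5]. Case (b) includes the whole range $f\eta>1/(2\sqrt3)$ at the fluxes $1/25$, $1/32$, and $1/36$ simulated in Ref. [7].

A runaway gives a first order transition by the usual mechanism [12]. At the scale $l_*$ where positivity is lost, $V\ge0$ and $V(\psi_0)=0$ for some $\psi_0\neq0$. The couplings are still weak there, by Eq. (5) below. Along $s\psi_0$ the one-loop potential has the form $\mu s^2+c\,s^4\ln(s^2/s_0^2)$. The coefficient $c$ is proportional to the trace of the squared Hessian of $V$ at $\psi_0$.

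This Hessian cannot vanish. If it did, positivity of $V(s\psi_0+\psi)$ for all real $s$ would make $V$ invariant under shifts along $\psi_0$. The symmetry group acts irreducibly, so $V$ would be zero. Hence $c>0$, and the minimum jumps to $\psi\ne0$ at a positive $\mu$. Because the two translations do not commute, any $\psi\neq0$ breaks translation symmetry as well as phase symmetry. Both kinds of order thus appear together.

***Fixed points.*** Let $X=\sum_bg(0,b)$, which is a positive multiple of the mean of $V$ on the unit sphere. Summing Eq. (4) gives

$$
\frac{dX}{dl}=\epsilon X-2X^2-3\|g\|^2.\tag{5}
$$

On the cone $V\ge0$, compactness gives $\|g\|\le{\rm const}\cdot X$. A trajectory therefore stays bounded while it remains in this cone. Equation (5) also shows that every fixed point obeys

$$
\|g\|^2\le\epsilon^2/24,\tag{6}
$$

which is the bound of Rychkov and Stergiou [13].

*Proof of Theorem 1.* We test one fixed point against others, as in Michel's uniqueness theorem [14]. Set $\epsilon=1$. The couplings $e=\delta_{a0}\delta_{b0}$ and $e'=1/q$ describe decoupled XY models in two Fourier-dual bases. They satisfy

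$$
e\circ e=5e,\qquad e'\circ e'=5e',\qquad \|e\|=\|e'\|=1,\qquad (e,e')=1/q .
$$

Suppose that $g\circ g=g$ and that no perturbation is relevant. Then $2(h,g\circ h)\ge\|h\|^2$ for all $h$. Taking $h=e-4g$ and using Eq. (6) gives

$$
2(g,e)\ge1-16\|g\|^2\ge\tfrac13 ,
$$

and the same holds for $e'$. Therefore

$$
\tfrac13\le(g,e+e')\le\sqrt{(2+2/q)/24},
$$

which is impossible for $q\ge4$. For $q=3$ it forces $g=(e+e')/8$. But

$$
2(e\circ h)(a,b)=(4\delta_{a0}+4\delta_{b0}+\delta_{a,b}+\delta_{a,-b})\,h(a,b),\tag{7}
$$

so $g\circ g$ differs at $(1,0)$ and $(1,1)$, whereas $g$ does not. ∎

To follow a given trajectory, define

$$
C(g)=(g,g\circ g),\qquad R=C(g)/\|g\|^3 .
$$

With $\hat g=g/\|g\|$ and $ds=\|g\|\,dl$, we have

$$
\frac{d\hat g}{ds}=R\hat g-\hat g\circ\hat g,\qquad \frac{dR}{ds}=-3\Big\|\frac{d\hat g}{ds}\Big\|^2 .\tag{8}
$$

**Lemma 1.** If $R<\sqrt{24}=4.8989\ldots$ at any point of a trajectory, then it runs away.

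*Proof.* Otherwise the trajectory is bounded. It also stays away from the origin, which is repelling, so $s\to\infty$. As a gradient flow it has a nonzero fixed point $g_*$ as a limit point. There $R=\epsilon/\|g_*\|\ge\sqrt{24}$, but $R$ never increases. ∎

As $\eta\to\infty$, the coupling (2) tends to $e$, for which $R=5$. Lemma 1 therefore cannot be applied to the initial point at large anisotropy. We use a dynamical argument for $t\le0.3$, and prove $R<\sqrt{24}$ directly for $t\ge0.3$.

***The ground state.*** Except in Lemma 2 and case (c), we now take $f=1/q$ with $q\ge24$. Put

$$
M=\lfloor q/2\rfloor,\qquad\sigma=\sin(\pi/q),\qquad[n]=\sin(\pi n/q)/\sigma,\qquad u=4\eta^2\sigma^2,
$$

so that $d_n=2t+u[n]^2$. We will use

$$
\sigma^2\le0.01704,\qquad[2]^2\ge3.9318,\qquad[3]^2\ge8.595,\qquad[4]^2\ge14.67,
$$

and $[n]\ge2n/\pi$ for $0\le n\le M$.

Equation (1) gives $2[w(n+1)-w(n)]=\sum_{|m|\le n}(d_m-2)w(m)$. The sum over a full period vanishes, and $d_m$ increases with $|m|$. Hence $w$ decreases on $0\le n\le M$, and $t<1$.

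Write $t=e^{-\alpha}$ and $\gamma(n)=t^{n^2}$. Then

$$
w(n)\ge\gamma(n)\quad(|n|\le M),\qquad u\ge u_0\equiv4t\sinh^2\alpha=\frac{(1-t^2)^2}{t}.\tag{9}
$$

To see this, consider the Wronskian $\gamma(n)w(n+1)-\gamma(n+1)w(n)$. It is zero at $n=0$ and positive at $n=M$. Its increments are $(u[n]^2-4t\sinh^2\alpha n)\gamma(n)w(n)$. These change sign at most once, from positive to negative, since $\sinh(\alpha n)/[n]$ increases. The Wronskian is thus nonnegative, which gives the first inequality. Its value at $n=1$ gives the second. We also note that $2(1-t)\le\sqrt{u_0}$.

***Large anisotropy.*** Let $q\ge5$. Denote the entries of a coupling at $(0,0)$, $(1,0)$, $(1,1)$, $(2,0)$, and $(2,1)$ by $g_{00}$, $A$, $D$, $B$, and $E$. Let $Z$ be its part outside the core $|a|,|b|\le1$. Equation (4) gives

$$
\begin{aligned}
(g\circ g)(1,1)&=D(g_{00}+8A+8E+2B)+(Z\circ Z)(1,1),\\
(g\circ g)(1,0)&=4A(g_{00}+A+B)+4D^2+(Z\circ Z)(1,0).
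\end{aligned}\tag{10}
$$

By the Cauchy–Schwarz inequality, $|(Z\circ Z)(1,0)|\le5\|Z\|^2$. At $(1,1)$ the bound improves to $\frac32\|Z\|^2$. Indeed, the four lines $a=\pm1$, $b=\pm1$ meet only in the core, so the first two terms of Eq. (4) contribute at most $\|Z\|^2$. The third pairs two disjoint diagonals and contributes at most $\frac12\|Z\|^2$.

Let $N(h)$ be the largest sum of $|h|$ along a row, column, or diagonal. Summing Eq. (4) along these lines gives

$$
\|h\circ h'\|_1\le5N(h)\|h'\|_1,\qquad|C(h)|\le5N(h)\|h\|^2.\tag{11}
$$

**Lemma 2.** Scale $g$ so that $g_{00}=1$, and suppose that $D>0$ and $|A|\le2D$. The flow runs away if either

- (i) $0.03\le D\le0.094$ and $\|Z\|_1\le D$, or
- (ii) $D\le0.03$ and $\|Z\|_1\le18D^2$.

*Proof.* Write $g=e+G$ and $G=G_0+Z$, so that $N(G_0)\le4D$. Put $Y=\|G\|^2$ and $\lambda=(G\circ G)(0,0)$. Equation (4) gives $0\le\lambda\le2Y-6D^2$.

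(i) Here $Y\le21D^2$, so $3\lambda\le5.15Y$. Equation (11) gives $C(G)\le25DY\le2.35Y$. Thus

$$
R=\frac{5+3\lambda+C(G)}{(1+Y)^{3/2}}\le5 .
$$

Suppose that the flow does not run away. By Lemma 1, $R$ can then fall by at most $5-\sqrt{24}$. Equation (8) and the Cauchy–Schwarz inequality limit the motion to

$$
\|\hat g(s)-\hat g(0)\|\le\rho\equiv0.184\sqrt s.\tag{12}
$$

We show that $D$ grows faster than this allows.

Let the letters now denote entries of $\hat g$, whose initial value $D_0$ lies in $[0.029,0.094]$. By Eqs. (8) and (10),

$$
\frac{dD}{ds}\ge\Gamma D-\tfrac32(D_0+\rho)^2,\qquad\Gamma=R-\hat g_{00}-8A-8E-2B .
$$

The entries $A$, $E$, $B$ occur 4, 8, 4 times, so $8A+8E+2B$ changes by at most $5\rho$. For $s\le1$ we therefore have $\Gamma\ge3.898-17D_0-5\rho\ge1.38$. The difference $\Delta=D-D_0$ obeys

$$
\frac{d\Delta}{ds}\ge\Gamma\Delta+S,\qquad S=3.898D_0-18.5D_0^2-8D_0\rho-1.5\rho^2 .
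$$

Let $\Delta_-(s)=\int_0^se^{1.38(s-s')}S(s')\,ds'$. The integrals $I_j=\int_0^1e^{1.38(1-s)}s^jds$ satisfy $I_0=2.155\ldots$, $I_1\le0.8376$, and $I_{1/2}\le\sqrt{I_0I_1}\le1.344$. Hence

$$
\Delta_-(1)\ge6.4D_0-40D_0^2-0.043>0.1 .
$$

Since $S$ decreases, this also implies $\Delta_-\ge0$ on $[0,1]$. So $\Delta_-$ is a subsolution and $\Delta(1)>0.1$. But $D$ occurs four times, so Eq. (12) requires $\Delta(1)\le0.092$. This is a contradiction.

(ii) Let a prime denote $d/d\tau$, where $d\tau=g_{00}\,dl$ in terms of the unscaled coupling. Away from $(0,0)$,

$$
G'=(5+\lambda)G-2e\circ G-G\circ G .
$$

Put $\zeta=\|Z\|_1/D^2$, and consider the region $0<D\le0.03$, $|A|\le2D$, $\zeta\le18+400D$. In it $\|Z\|_1\le0.9D$, and Eq. (10) gives

$$
|D'/D-4-\lambda|\le18.2D,\tag{13}
$$

so $D'\ge3.45D$. On the boundary $|A|=2D$, the same equation gives $|A|'/|A|\le1+\lambda+13D<D'/D$. That boundary cannot be crossed.

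Outside the core, $G_0\circ G_0$ equals $2A^2+D^2$ at the four images of $(2,0)$ and $2D^2$ at the eight images of $(2,1)$. It is zero elsewhere. Equations (7) and (11) then give

$$
\|Z\|_1'\le(5+\lambda+40D+5\|Z\|_1)\|Z\|_1+52D^2,
$$

and hence $\zeta'\le(-3+81D)\zeta+52$. On the boundary $\zeta=18+400D$ this is at most $1230D-2$, which is less than $400D'$. That boundary cannot be crossed either. The trajectory thus reaches $D=0.03$ inside the region, and (i) applies. ∎

*Proof of Theorem 2(c).* At fixed $p/q$, perturbation theory in $\eta^{-2}$ gives $t\asymp\eta^{-2}$ and $w(n)=O(\eta^{-2|n|})$. So $D\asymp\eta^{-4}$, while $A/D$ and $\zeta$ are bounded. The computations above give

$$
(A/D)'=-3A/D+o(1),\qquad\zeta'\le-3\zeta+20+8(A/D)^2+o(1).
$$

Condition (ii) is therefore met after a bounded time $\tau$. ∎

*Proof of runaway for $t\le0.3$, and of Theorem 2(b).* By Eq. (9), $d_2-1\ge3.93u_0+2t-1\ge3.78u_0$. Equation (1) and the monotonicity of $w$ give $w(n)/w(n-1)\le1/(d_2-1)\le0.32t$ for $2\le n\le M$. Thus

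$$
w(n)\le t\,(0.32t)^{|n|-1}\qquad(1\le|n|\le M).
$$

Insert this majorant in Eq. (2). Every term outside the core has degree at least four in $t$, so it suffices to evaluate their sum at $t=0.3$. On the infinite line, the geometric series give $2.20446$ for the sum of all entries. They give $1.01620$, $0.18015$, and $0.09519$ for the entries at $(0,0)$, $(1,0)$, and $(1,1)$. Terms that wind around $\mathbb Z_q$ have degree at least 24 and add less than $10^{-9}$. The sum outside the core is therefore at most $10.8t^4$. In the same way,

$$
1+2t^4\le g(0,0)\le1.017,\qquad t^2\le g(1,1)\le t^2+0.65t^4 .
$$

Monotonicity of $w$ gives $g(1,0)\le2g(1,1)$ term by term. After scaling we have $D\le0.094$, $\|Z\|_1\le D$, and $\|Z\|_1\le11D^2$. Lemma 2 applies.

If $f\eta\ge0.27$, then $u\ge2.84$. Equation (1) at $n=1$ gives $u\le1/t-2t+1/(d_2-1)$, which would be below $2.83$ for $t>0.3$. So $t\le0.3$, and (b) follows. ∎

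***Small and intermediate anisotropy.*** Now let $t\ge0.3$, and build the coupling (2) from $\hat w=w/\|w\|$. Take $-q/2<n\le q/2$ and set

$$
\kappa=\sum_n(-1)^n\hat w(n)^2 .
$$

We bound $C(g)$ from above and $\|g\|$ from below. The upper bound rests on a finite-group analogue of Lieb's inequality for ambiguity functions [15].

**Lemma 3.** If $q\ge24$ is a multiple of 6, then

$$
C(g)\le\bar C(\kappa)\equiv1.585+\tfrac34\kappa^4+\tfrac83\Big(\frac{1+3|\kappa|}4\Big)^6 .
$$

*Proof.* For $k=(a,j)\in\mathbb Z_q^2$, let $(T_k\psi)(n)=e^{2\pi ijn/q}\psi(n+a)$. Define

$$
v(k)=|\langle\hat w,T_k\hat w\rangle|^2,\qquad{\sf V}_r=\frac1q\sum_k\big(|T_k\hat w\rangle\langle T_k\hat w|\big)^{\otimes r}.
$$

Then $v(a,j)=\sum_bg(a,b)e^{2\pi ijb/q}$, and ${\sf V}_2$ is the interaction viewed as a two-particle operator. Since $q^{-1}{\rm Tr}\,{\sf V}_3^2=q^{-1}\sum_kv(k)^3$, Eq. (4) gives

$$
C(g)=q^{-1}{\rm Tr}\,{\sf V}_2^3+4q^{-1}{\rm Tr}\,{\sf V}_3^2 .
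$$

If $r$ divides $q$, the operators $T_k^{\otimes r}$ with $rk=0$ commute with all the $T_k^{\otimes r}$. Each of their $r^2$ joint eigenspaces carries copies of one irreducible representation of dimension $q/r$. Different eigenspaces carry inequivalent representations. By Schur's lemma,

$$
{\sf V}_r=\bigoplus_i r\,{\bf 1}_{q/r}\otimes\varrho_i,\qquad\varrho_i\ge0,
$$

where $P_i={\rm Tr}\,\varrho_i$ is the weight of $\hat w^{\otimes r}$ in eigenspace $i$. The Fourier transform of $P_i$ on $\mathbb Z_r^2$ has modulus $v(k)^{r/2}$, with $rk=0$. Consequently

$$
\begin{aligned}
q^{-1}{\rm Tr}\,{\sf V}_3^2&\le3\sum_iP_i^2=\tfrac13\sum_{3k=0}v(k)^3,\\
q^{-1}{\rm Tr}\,{\sf V}_2^3&\le4\sum_iP_i^3\le\tfrac14\big(1+3(v_1^2+v_2^2+v_3^2)+6v_1v_2v_3\big),
\end{aligned}
$$

where $v_1,v_2,v_3$ are the values of $v$ at the three points of order two.

Consider first the points with $a=0$. We have $v(0,q/2)=\kappa^2$ and $v(0,\pm q/3)=\kappa_3^2$. In the distribution $\hat w^2$,

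$$
\kappa=1-2\,{\rm Prob}(n\text{ odd}),\qquad\kappa_3=1-\tfrac32\,{\rm Prob}(3\nmid n).
$$

Pair each odd multiple of 3 with its inner neighbor. Monotonicity of $w$ then gives ${\rm Prob}(3\nmid n)\ge{\rm Prob}(n\text{ odd})$. It also gives ${\rm Prob}(3\nmid n)\le4\,{\rm Prob}(3\mid n)$. Hence $|\kappa_3|\le(1+3|\kappa|)/4$.

For $a\ne0$ we use $v(a,j)\le c_a^2$, where $c_a=\sum_n\hat w(n)\hat w(n+a)$. Applying Eq. (1) to each factor and averaging gives, for $q/4\le a\le q/2$,

$$
c_{a+1}+c_{a-1}\ge\big[2t+(2-\sqrt2)\eta^2\big]c_a\ge2.28\,c_a .
$$

The last step uses $\eta\ge1$ if $t\ge0.85$, and $\eta^2=u/4\sigma^2\ge58(1-t)^2$ otherwise. Going down from $a=q/2$, the ratios $c_{a-1}/c_a$ are therefore at least $1.14$, $1.40$, $1.56$, and then $1.64$. So $c_{q/3}\le1.64^{-3}$ and $c_{q/2}\le0.056$.

The points with $a\neq0$ thus add at most $8c_{q/3}^6+3c_{q/2}^4<0.0012$ to the constant $\frac14+\frac43$. ∎

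The quantity $\|g\|^2$ is the eighth power of the Gowers $U^3$ norm of $\hat w$, whose maximizers on the real line are Gaussians [16]. This suggests comparing $w$ with $\gamma$. Extend $\hat w$ by zero to $\mathbb Z$, and let $\tilde\gamma$ be its orthogonal projection on $\gamma$. Put

$$
\delta=\|\hat w-\tilde\gamma\|,\qquad\kappa_0=\sum_n(-1)^n\tilde\gamma(n)^2 .
$$

**Lemma 4.** Both of the following bounds hold:

$$
\|g\|^2\ge\tfrac12(1+\kappa^4)-8\delta^2,\qquad\|g\|^2\ge\tfrac12(1-\kappa^4)-\kappa_0^4-4\delta^2 .
$$

*Proof.* Let $\Pi$ restrict functions on $\mathbb Z^4$ to points with even coordinate sum. On those points let $O$ be the length-preserving involution $n_i\to\frac12\sum_jn_j-n_i$, familiar from Riemann's theta identity. Put $W=\hat w^{\otimes4}$ and $W_0=\tilde\gamma^{\otimes4}$.

By Eq. (2), $\|g\|^2$ is a sum of products of $\hat w$ over the eight corners of a cube. The map $O$ exchanges the two tetrahedra inscribed in the cube. Dropping the positive terms that wind around $\mathbb Z_q$, and using $O\Pi W_0=\Pi W_0$, we get

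$$
\|g\|^2\ge\langle\Pi W,O\Pi W\rangle\ge\|\Pi W\|^2-2\|\Pi(W-W_0)\|^2 .
$$

Now $\|\Pi W\|^2=\frac12(1+\kappa^4)$ and $\|W-W_0\|^2=1-(1-\delta^2)^4\le4\delta^2$, which gives the first bound. Writing $2\Pi=1+(-1)^{\sum n_i}$ gives $2\|\Pi(W-W_0)\|^2\le4\delta^2+\kappa^4+\kappa_0^4$, and hence the second. ∎

To estimate $\delta$, define $\theta\in(0,\pi/q]$ by $\sin\theta=\min(\sigma,\sqrt{u_0}/2)$, so that $\theta=\pi/q$ when $t\le0.81$. For $n\in\mathbb Z$ let

$$
F_n=\gamma(n)\Big(\frac{\sinh^2\alpha n}{\sinh^2\alpha}-\frac{\sin^2n\theta}{\sin^2\theta}\Big).\tag{14}
$$

**Lemma 5.** For even $q\ge24$ and $t\ge0.3$,

$$
\delta^2\le\frac{\|F\|^2}{K^2\|\gamma\|^2}+\omega,\qquad
K=\begin{cases}3.93+(2t-1)/u_0,&t\le0.7,\\5,&0.7<t\le0.81,\\7,&t>0.81.\end{cases}
$$

Here $\omega<10^{-15}$ for $t\le0.7$, and $\omega<10^{-4}$ otherwise. For odd $q$ the bound holds with $\omega\to0$ uniformly as $q\to\infty$.

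*Proof.* On $\mathbb Z_q$ let $(L\xi)(n)=d_n\xi(n)-\xi(n+1)-\xi(n-1)$. We first show that

$$
\langle\xi,L\xi\rangle\ge Ku_0\|\xi\|^2\quad\text{whenever }\xi(0)=\xi(\pm1)=0.\tag{15}
$$

For $t\le0.81$, diagonal dominance gives the lower bound $\min(d_2-1,d_3-2)$. Here $(d_2-1)/u_0\ge3.93+(2t-1)/u_0$, which exceeds 5 for $t\ge0.7$. Also $(d_3-2)/u_0\ge8.59-2(1-t)/u_0>5.9$.

For $t>0.81$, put $z=\sqrt{u_0}\le0.3822$. Take $\chi(n)=(|n|-1)\nu^{|n|}$, where $\nu+1/\nu=2+z$ and $\nu<1$. By Barta's inequality it suffices to show $L\chi/\chi\ge7z^2$ for $2\le n\le M$. For $n<M$,

$$
L\chi/\chi\ge z^2[n]^2-2z+2\sqrt z/(n-1).
$$

- For $n=2$ we need $3.07z^2+2z\le2\sqrt z$, which holds for $z\le0.3822$.
- For $3\le n<M$, the bounds on $[n]$ give $[n]^2\ge7+\frac8{27}(n-1)^2$. The arithmetic–geometric mean inequality gives $\frac8{27}z^2(n-1)^2+2\sqrt z/(n-1)\ge2z$.
- For $n=M$ we have $L\chi/\chi\ge d_M-2/\nu>1.9>7z^2$.

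This proves Eq. (15).

Now take $\xi=w-\gamma$ on $-q/2<n\le q/2$. By Eq. (9), $\xi\ge0$. Also $u[n]^2\ge u_0\sin^2n\theta/\sin^2\theta$. This follows from $u\ge u_0$ if $\theta=\pi/q$, and from $\eta\ge1$ otherwise. Since $Lw=0$, we get $L\xi\le u_0F$, apart from an extra term at most $\gamma(M-1)$ at $|n|=M$. For even $q$, Eq. (15) gives

$$
Ku_0\|\xi\|^2\le u_0\|F\|\|\xi\|+\gamma(M-1)w(M).
$$

The part of $\gamma$ outside the period has norm $\le\gamma(M)\|\gamma\|$. Since $\delta\le\|w-\gamma\|/\|\gamma\|$ on $\mathbb Z$, the lemma holds with

$$
\omega=\frac{2\gamma(M-1)w(M)}{Ku_0\|\gamma\|^2}+\gamma(M)^2 .
$$

For $t\le0.7$ we use $\gamma(M-1)\le0.7^{121}$. For $t>0.7$ we have $d_n\ge3.4$ when $q/4\le n\le M$. Equation (1) then gives $\gamma(M-1)\le w(M-1)\le2.8^{-\lfloor q/4\rfloor}$. It follows that $\alpha\ge1/q$. With $\|\gamma\|^2\ge\sqrt{\pi/2\alpha}$ we get $u_0\|\gamma\|^2\ge3.5q^{-3/2}$, and so $\omega<10^{-4}$. For odd $q$ there are two end sites, and the same estimates make $\omega$ exponentially small in $q$. ∎

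*Proof of Theorem 2(a).* The case $t\le0.3$ is already done. By Lemma 1, it remains to show $R<\sqrt{24}$ for $t\ge0.3$. First let $q$ be a multiple of 6.

Suppose that $t>0.7$, so $\alpha<0.357$. The inequalities $\sinh\alpha n/\sinh\alpha\le ne^{\alpha^2n^2/6}$ and $\sin^2n\theta/\sin^2\theta\ge n^2-\frac13n^4\sin^2\theta$ give

$$
0\le F_n\le\tfrac13n^4\big(\alpha^2e^{-\alpha(1-\alpha/3)n^2}+\sin^2\theta\,e^{-\alpha n^2}\big).
$$

Poisson summation gives

$$
\sum_nn^8e^{-2\beta n^2}=\sqrt{\frac\pi{2\beta}}\,\frac1{(4\beta)^4}\sum_j{\rm He}_8\Big(\frac{\pi j}{\sqrt\beta}\Big)e^{-\pi^2j^2/2\beta}.
$$

The Hermite polynomial has ${\rm He}_8(0)=105$ and $|{\rm He}_8(x)|\le x^8$ for $|x|\ge5$. The last sum is therefore at most $106.2$ for $\beta\le0.357$, and

$$
\|F\|/\|\gamma\|\le0.215\big[(1-\alpha/3)^{-9/4}+\sin^2\theta/\alpha^2\big].
$$

For $t\le0.81$ the bracket is at most $1.330+0.384$, and $K=5$. For $t>0.81$ we have $\sin\theta\le\sqrt{u_0}/2\le\alpha$, so it is at most $1.18+1$, and $K=7$. In both cases $\delta^2\le0.0056$.

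Poisson summation also gives $0\le\kappa_0\le2\sum_{j=1,3,\dots}e^{-\pi^2j^2/8\alpha}\le0.064$. Hence $|\kappa|\le\kappa_0+2\delta\le0.214$. Lemmas 3 and 4 yield $C\le1.600$ and $\|g\|^2\ge0.476$, so $R<4.88$.

Suppose next that $0.3\le t\le0.7$. Since $w$ decreases, the alternating sum for $\kappa$ gives

$$
0\le\kappa\le1-\frac{4t^2}{1+2t^2+2w(2)^2},\qquad w(2)\le\frac t{3.93u_0+2t-1}.
$$

Lemma 5 gives

$$
\delta^2\le\frac{2\sum_{n\ge2}F_n^2}{K^2(1+2t^2)}+10^{-15}.
$$

By Eq. (14),

$$
\begin{aligned}
F_2&\le t^2(1-t^2)^2+0.0682\,t^4,\\
F_3&\le t^5(1+t^2+t^4)^2-8.595\,t^9,\\
F_4&\le t^{10}(1+t^2+t^4+t^6)^2-14.67\,t^{16},\\
F_n&\le t^{(n-1)^2+1}/(1-t^2)^2\qquad(n\ge5).
\end{aligned}
$$

In this range $K$, the bound on $w(2)$, and the bounds on $F_n$ all increase with $t$. The one exception is the term $t^2(1-t^2)^2$ for $t>1/\sqrt3$, which we replace there by its maximum $4/27$. On each interval below we evaluate the bounds on $F_n$ and $w(2)$ at the upper end. We evaluate $K$ and the remaining factors $t^2$ at the lower end.

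| $t$ | bound on $\delta^2$ | bound on $\kappa$ | $\bar C/m^{3/2}$ |
|---|---|---|---|
| 0.30–0.33 | 0.00091 | 0.696 | 4.881 |
| 0.33–0.38 | 0.00133 | 0.644 | 4.876 |
| 0.38–0.46 | 0.00204 | 0.558 | 4.884 |
| 0.46–0.56 | 0.00262 | 0.427 | 4.877 |
| 0.56–0.64 | 0.00286 | 0.291 | 4.857 |
| 0.64–0.70 | 0.00300 | 0.221 | 4.856 |

Here $m=\frac12(1+\kappa^4)-8\delta^2$. The last column is evaluated at the listed bounds and rounded up, and every entry is below $\sqrt{24}$.

Smaller values of $\kappa$ are covered because $\bar C-\sqrt{24}\,m^{3/2}$ increases with $\kappa$. Indeed, $1+3\kappa\ge5(\kappa^3/4)^{1/5}$ gives $d\bar C/d\kappa\ge12\kappa^3$. The subtracted term has derivative $3\sqrt{24m}\,\kappa^3$, which is smaller since $m<2/3$. Lemmas 3 and 4 therefore give $R<\sqrt{24}$.

Finally let $q$ be large but arbitrary. Only Lemma 3 needs replacing. Equation (1) gives

$$
\sum_nu[n]^2\hat w(n)^2\le2(1-t)\le2\eta\sigma,
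$$

so the weight of $\hat w^2$ on $|n|\ge q/6$ is at most $2\pi/q$. Remove that part and normalize.

Both traces in $C$, divided by $q$, are 12-linear forms in $\hat w$ bounded by the product of the norms. This follows from Hölder's inequality and $q^{-1}\sum_k|T_kw\rangle\langle T_kw|=\|w\|^2{\bf 1}$. The truncation therefore changes $C$, and also $\kappa$, by $O(q^{-1/2})$, uniformly in $\eta$.

For the truncated vector no term of $C$ winds around the period. So $C$ has the same value on $\mathbb Z_{6q}$, where the proof of Lemma 3 applies and the relevant $c_a$ vanish. Thus $C\le\bar C(\kappa)+O(q^{-1/2})$. The fixed margins above absorb this error and $\omega$ when $q$ is large. ∎

***Earlier simulations.*** The proof also shows how weak the transition becomes. Fix $f$, $\epsilon$, and the bare interaction, and let $\eta\to\infty$. The pair-hopping coupling $D$ starts at order $\eta^{-4}$. By Eq. (13) it reaches $0.03$ at $\tau=\ln\eta+O(1)$. Since $d\ln g_{00}/dl=\epsilon-(5+\lambda)g_{00}$, this corresponds to $\epsilon l=5\ln\eta+O(1)$.

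Positivity cannot be lost while $D$ is close to zero. By compactness, it is lost within a bounded time after $D=0.03$. The correlation length at the transition therefore grows as

$$
\xi_*\sim e^{l_*}\asymp\eta^{5/\epsilon}
$$

at one loop. A sample smaller than $\xi_*$ shows the critical behavior of decoupled layers. This agrees with the observation in Ref. [5] that the data of Ref. [4] resemble those of a single plane. It also suggests a test of the tricritical point of Ref. [7]. If the present picture holds in three dimensions, that point should move to larger $f\eta$ as the system grows.

***Continuous melting?*** At small $\epsilon$, and for the parameters of Theorem 2, the jump occurs while all couplings are weak. No smectic [3] or supersolid [9] order then forms ahead of it. Such phases would need strong coupling, which our argument does not control. This limitation matters in three dimensions, where $\epsilon=1$ and the very weak dispersion along $z$ further enhances fluctuations. Melting in two steps is not excluded there.

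To summarize, the one-loop theory of the anisotropic frustrated XY model has no stable fixed point at any rational flux with $q\ge3$. At $f=1/24$, and at all sufficiently small $f=1/q$, its physical trajectory runs away for every finite anisotropy. The first order transition observed at $\eta^2=10$ thus extends, within the ε expansion, to the entire melting line.

---

[1] A. E. Koshelev and M. J. W. Dodgson, arXiv:1304.6735.

[2] W. K. Kwok *et al.*, Phys. Rev. Lett. **72**, 1088 (1994).

[3] L. Balents and D. R. Nelson, Phys. Rev. B **52**, 12951 (1995).

[4] X. Hu and M. Tachiki, Phys. Rev. Lett. **80**, 4044 (1998).

[5] P. Olsson and P. Holme, *High-$T_c$ Superconductors in Applied Magnetic Fields Parallel to the CuO Planes: First Order Transition with Slow Onset of Resistivity*, arXiv preprint (July 1999).

[6] R. Ikeda, arXiv:cond-mat/0110194, and references therein.

[7] X. Hu and M. Tachiki, arXiv:cond-mat/0003068; arXiv:cond-mat/0406183.

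[8] E. Brézin, D. R. Nelson, and A. Thiaville, Phys. Rev. B **31**, 7124 (1985); M. A. Moore and T. J. Newman, Phys. Rev. Lett. **75**, 533 (1995).

[9] L. Balents and L. Radzihovsky, Phys. Rev. Lett. **76**, 3416 (1996).

[10] M. Y. Choi and S. Doniach, Phys. Rev. B **31**, 4516 (1985); L. Balents, L. Bartosch, A. Burkov, S. Sachdev, and K. Sengupta, Phys. Rev. B **71**, 144508 (2005).

[11] D. J. Wallace and R. K. P. Zia, Phys. Lett. A **48**, 325 (1974).

[12] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973); J. Rudnick, Phys. Rev. B **18**, 1406 (1978).

[13] S. Rychkov and A. Stergiou, SciPost Phys. **6**, 008 (2019).

[14] L. Michel, Phys. Rev. B **29**, 2777 (1984).

[15] E. H. Lieb, J. Math. Phys. **31**, 594 (1990).

[16] T. Eisner and T. Tao, arXiv:1012.3509.
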